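# The area formula for Carnot–Carathéodory spaces without equiregularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karmanova proved the area formula for Lipschitz maps between equiregular Carnot manifolds with $C^{1,\alpha}$ frames. We remove equiregularity from both source and target. We prove almost everywhere differentiability and an area formula for a class of $C^1$ systems of vector fields that contains her spaces and, locally, every smooth sub-Riemannian manifold. The rank may vary, the singular set of the source may have positive measure, and the image may lie entirely in the singular set of the target. We also show that the generation hypothesis on the source is necessary for differentiability, and we treat singular submanifolds of Lebesgue measure zero.

## 1. Introduction

### 1.1. Previous results

The area formula is classical in Euclidean spaces [F], and Kirchheim [Ki] extended it to metric targets. Between Carnot groups it is due to Pauls [Pl] and Magnani [M1], using Pansu's differentiability theorem [Pa]. Magnani and Rajala [MR] proved it for maps from a Carnot group to a metric space that are metrically differentiable almost everywhere, a property that Lipschitz maps can lack [KM]. There is also a purely metric area formula [M2], whose Jacobian is a derivative of measures and is not computed from a differential.

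For manifolds, the differentiability theorems of [MM], [V] and [GNWX] assume equiregularity. Karmanova [K] proved the area formula with Jacobian $\sqrt{\det(Df^*Df)}$ for equiregular Carnot manifolds with $C^{1,\alpha}$ frames, using measures built from a box quasimetric $d_2$. Basalaev and Vodopyanov [BV] developed approximate differentiability for equiregular $C^1$ frames and extended her formula to approximately differentiable maps. To my knowledge these are the strongest results for manifolds.

Without equiregularity, tangent cones are described in [Be], [Se] and [Mo]. Ghezzi and Jean [GJ] computed the spherical measure of the regular set and of equisingular submanifolds. I know of no differentiability theorem or area formula for Lipschitz maps between such spaces.

### 1.2. Setting

A **graded system** on a connected smooth $n$-manifold $M$ consists of $C^1$ vector fields $X_1,\dots,X_q$ spanning every tangent space, with integer weights $w_j\ge1$, such that
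$$[X_i,X_j]=\sum_{w_k\le w_i+w_j}c_{ij}^kX_k\qquad\text{with continuous }c_{ij}^k .$$
This is the condition of Nagel, Stein and Wainger [NSW]. The fields need not be independent.

For $u\in\mathbb R^q$, let $u^{(k)}$ be its part of weight $k$, and put
$$X_u=\sum u_jX_j,\qquad \delta_ru=(r^{w_j}u_j)_j,\qquad \|u\|=\max_k|u^{(k)}|^{1/k}.$$
We write $e^V$ for the time-one flow of $V$. Define
$$H_k(p)=\operatorname{span}\{X_j(p):w_j\le k\},\qquad \mathrm{gr}_p=\bigoplus_kH_k(p)/H_{k-1}(p),$$
$$Q(p)=\sum_kk\dim\big(H_k(p)/H_{k-1}(p)\big).$$
The finitely many nonempty sets $M_s=\{Q=s\}$ partition $M$. The graded surjection $\pi_p:\mathbb R^q\to\mathrm{gr}_p$ sends $e_j$ to the class of $X_j(p)$ in weight $w_j$. We give $\mathrm{gr}_p$ the quotient Euclidean structure.

We use two generation conditions. The second implies the first at every point.

* **(G) at $p$:** $H_{k+1}(p)=H_k(p)+\operatorname{span}\{[X_i,X_j](p):w_i=1,\ w_j=k\}$ for all $k\ge1$.
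* **(H):** each $X_l$ with $w_l\ge2$ is a combination, with continuous coefficients, of fields of lower weight and brackets $[X_i,X_j]$ with $w_i=1$, $w_j=w_l-1$.

Karmanova's spaces are, locally, the systems with $q=n$, $C^{1,\alpha}$ fields, and (G) everywhere. Every smooth sub-Riemannian manifold, of constant rank or not, is locally a graded system satisfying (H). Indeed, take the iterated brackets of a generating family up to the local step, weighted by their length.

**Distances.** A control $u\in L^\infty([0,1],\mathbb R^q)$ has *size* $\operatorname{ess\,sup}\|u(t)\|$. Let $\rho(x,y)$ be the infimum of the sizes of controls for which $\dot\gamma=X_{u(t)}(\gamma)$ joins $x$ to $y$. Allowing only constant controls defines $d_2$, which is Karmanova's quasimetric when $q=n$. Allowing only controls of weight one defines the Carnot–Carathéodory distance $d_{cc}$, which we use only under (H).

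Concatenating controls of sizes at most $a$ and $b$, with time fractions $a/(a+b)$ and $b/(a+b)$, gives size at most $a+b$. Thus $\rho$ is a metric. It induces the topology of $M$, and $\rho\le d_2,d_{cc}$.

**Tangent cones.** An *adapted frame* at $p$ is a subfamily of the $X_j$ whose classes form a basis of $\mathrm{gr}_p$. Number it $X_1,\dots,X_n$. This identifies $\mathrm{gr}_p$ with $\mathbb R^n\subset\mathbb R^q$ and makes $\pi_p$ a projection. For $z,z'\in\mathbb R^n$ put
$$\Phi_{p,r}(z)=e^{X_{\delta_rz}}p,\qquad \hat d_p(z,z')=\lim_{r\to0}r^{-1}d(\Phi_{p,r}z,\Phi_{p,r}z').$$
The limit exists for each of the three distances (Lemma 3).

**Measures.** Fix a distance $d$, with closed balls $B_d$, and one of three types. A set $E\ni y$ is an **$r$-set at $y$** if, respectively,

* type $\mathcal H$: $\operatorname{diam}_dE\le2r$;
* type $\mathcal S$: $E\subset B_d(c,r)$ for some $c$;
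* type $\mathcal C$: $E\subset B_d(y,r)$.

Let $\psi_0^s(E)=\lim_{\varepsilon\to0}\inf\sum r_i^s$, where the infimum is over countable covers of $E$ by $r_i$-sets at points of $E$ with $r_i<\varepsilon$. Put $\psi^s(E)=\sup_{E'\subset E}\psi_0^s(E')$. This gives the Hausdorff, spherical and centred measures $\mathcal H^s,\mathcal S^s,\mathcal C^s$, which are metric outer measures. Up to a constant factor, [K] uses $\mathcal C_0^s$ for $d_2$.

For an injective graded linear map $L$ into $\mathrm{gr}_y$, with Lebesgue measure $|\cdot|$ on its domain, define
$$\theta_y(L)=\sup\{|A|: A\text{ is compact and }LA\text{ is a $1$-set at $0$ for }\hat d_y\}.$$

### 1.3. Results

Let $\tilde M$ carry another graded system. We omit tildes on objects indexed by a point of $\tilde M$. "Measurable" and "almost every" on $M$ refer to Lebesgue measure.

A map $f:D\to\tilde M$, $D\subset M$, is **pointwise Lipschitz** if
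$$\limsup_{D\ni x'\to x}\frac{\tilde\rho(f(x),f(x'))}{\rho(x,x')}<\infty\qquad\text{for every }x\in D.$$
By (5) below, this includes Lipschitz maps for any of the three distances.

The map is **differentiable** at $x$ if there is a graded linear map $L=Df(x):\mathrm{gr}_x\to\mathrm{gr}_{f(x)}$ such that
$$\tilde\rho\big(f(e^{X_u}x),\,e^{\tilde X_{\tilde u}}f(x)\big)=o(\|u\|+\|\tilde u\|)\tag{1}$$
as $u,\tilde u\to0$ with $e^{X_u}x\in D$ and $\pi_{f(x)}\tilde u=L\pi_xu$. In Karmanova's setting, the $L$ constructed below is the $hc$-differential.

**Theorem A.** Let $M$ and $\tilde M$ carry arbitrary graded systems. Let $D\subset M$ be measurable, with (G) holding at almost every point of $D$. Let $f:D\to\tilde M$ be pointwise Lipschitz.

1. At almost every $x\in D$, the map $f$ has a unique differential.
2. Choose any of the three distances and any of the three types on each side, giving measures $\psi^s$ and $\tilde\psi^s$. For every $s$ and every measurable $g\ge0$,
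$$\int_{D\cap M_s}g\,J\,d\psi^s=\int_{\tilde M}\ \sum_{x\in M_s\cap f^{-1}(y)}g(x)\;d\tilde\psi^s(y).\tag{2}$$
Here $J(x)=\theta_x(\mathrm{id})/\theta_{f(x)}(Df(x))$ if $Df(x)$ is injective, and $J(x)=0$ otherwise.
3. For the centred measures of $d_2$ and $\tilde d_2$, almost everywhere
$$J(x)=\sqrt{\det\big(Df(x)^*Df(x)\big)}.$$
If $q=n$ and $\tilde q=\tilde n$, the same Jacobian serves for $\mathcal S^s$ and $\mathcal C_0^s$.

The last sentence contains Karmanova's theorem; Banach-valued $g$ are handled by approximation with simple functions. Applying (2) piece by piece gives the formula for any map that is Lipschitz on each of countably many measurable sets covering $D$, as in [BV].

The main new feature is that neither side is equiregular. In addition, the theorem covers the ordinary Hausdorff measure of $d_{cc}$, and for $\tilde\rho$ and $\tilde d_2$ it needs no generation condition on the target. The condition on the source cannot be weakened.

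**Theorem B.** If (G) fails on a set of positive measure, there is a $\rho$-Lipschitz function $M\to\mathbb R$ that is non-differentiable on a subset of it of positive measure.

Hausdorff measure can also charge Lebesgue-null singular sets [GJ]. An embedded smooth submanifold $N$ of a smooth sub-Riemannian manifold is *equisingular* if all $\dim H_k(p)$ and $\dim(H_k(p)\cap T_pN)$ are constant on $N$.

**Theorem C.** Let $N$ be equisingular. Local frames adapted to the filtration $H_k\cap TN$ are graded systems on $N$; let $Q_N$ be their value of $Q$.

If they satisfy (G) almost everywhere on $N$, then parts 1 and 2 of Theorem A hold for maps on measurable subsets of $N$, with the ambient distance $d_{cc}$ and its Hausdorff measure $\mathcal H^{Q_N}$. Otherwise, some Lipschitz function on $M$ restricts to a function on $N$ that is non-differentiable on a set of positive measure.

**Method and credit.** At a singular point the tangent cone is a homogeneous space of a nilpotent group and need not be a group. The key observation is Lemma 2. Blow-ups of a set on which the growth vector is constant lie in the fixed set of the isotropy group, and on that fixed set the exponential map is linear. This requires no regularity of the singular set.

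The remaining tools are adapted from known arguments. They are the differential equation for pulled-back fields (see [SS]), a degree argument for convergence of distances (see [ALN]), Pansu's scheme of differentiating horizontally first, and Federer's densities ([F, 2.10.17–18], [M3]).

## 2. Blow-up of a graded system

A *stratum* is a level set of $p\mapsto(\dim H_k(p))_k$. Strata are locally closed, since these dimensions are lower semicontinuous.

Suppose $X_1,\dots,X_n$ is adapted at one point of a stratum $S$, and let $U$ be the open set where these fields are independent. Counting dimensions shows that the frame is adapted throughout $S\cap U$. A **patch** is a compact set $P\subset S\cap U$, together with this frame. Countably many patches cover $M$.

By the inverse function theorem, the maps $\Phi_{p,1}$, $p\in P$, are $C^1$ diffeomorphisms from a fixed neighbourhood of $0$ onto neighbourhoods of $p$ of uniform size. So the continuous vector fields
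$$Y_u^{p,r}=\Phi_{p,r}^*X_{\delta_ru}$$
are defined on any given bounded set once $r$ is small. Their trajectories are unique, because they correspond to trajectories of $C^1$ fields.

Let $p_m\to p$ in $P$ and $r_m\to0$. Write $\Phi_m=\Phi_{p_m,r_m}$ and $Y^m=Y^{p_m,r_m}$, and regard $Y^m(z)$ as the linear map $u\mapsto Y_u^m(z)$. Define $C_u:\mathbb R^q\to\mathbb R^q$ by
$$C_ue_j=\sum_{i,k:\ w_k=w_i+w_j}u_i\,c_{ij}^k(p)\,e_k .$$
This map strictly raises weights, so it is nilpotent.

**Lemma 1.**

(a) $Y^m\to\hat X$ locally uniformly, where
$$\hat X(z)=\Big(\pi_p\int_0^1e^{tC_z}\,dt\,\Big|_{\mathbb R^n}\Big)^{-1}\pi_p\,e^{C_z}.$$
The fields $\hat X_u$ are polynomial. Moreover $\det(\hat X_1,\dots,\hat X_n)=1$, $\hat X(0)=\pi_p$, and $e^{\hat X_z}0=z$ for $z\in\mathbb R^n$.

(b) Let $z_m\to z$, and let $u_m\to u$ weakly* in $L^\infty$. For large $m$, the $Y^m$-trajectory from $z_m$ with control $u_m$ exists on $[0,1]$. These trajectories converge uniformly to the $\hat X$-trajectory from $z$ with control $u$.

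(c) For $u\in\mathbb R^q$, the flows $\varphi_t^m$ of $Y_u^m$ and their spatial derivatives converge locally uniformly to those of $\varphi_t=e^{t\hat X_u}$. Furthermore,
$$d\varphi_t(z)^{-1}\hat X(\varphi_tz)=\hat X(z)e^{tC_u},\qquad[\hat X_u,\hat X_v]=\hat X_{C_uv}.$$

*Proof.* Let $X^r(y)$ be the linear map $u\mapsto X_{\delta_ru}(y)$, and let $\phi_t$ be the flow of $V=X_{\delta_ru}$. For any $C^1$ field $W$, the variational equation gives
$$\tfrac d{dt}\big[d\phi_t(y)^{-1}W(\phi_ty)\big]=d\phi_t(y)^{-1}[V,W](\phi_ty).$$
Consequently
$$d\phi_t(y)^{-1}X^r(\phi_ty)=X^r(y)\Gamma(t),\tag{3}$$
where $\Gamma(0)=I$, $\Gamma'=\Gamma C(t)$, and
$$C(t)e_j=\sum_{w_k\le w_i+w_j}u_i\,r^{w_i+w_j-w_k}c_{ij}^k(\phi_ty)\,e_k.$$
As $y\to p$ and $r\to0$, we have $\Gamma(t)\to e^{tC_u}$, uniformly for bounded $u$ and $t$.

On $U$ write $X_j=\sum_{a\le n}b_j^aX_a$, and put $\beta_r(y)e_j=\sum_ar^{w_j-w_a}b_j^a(y)e_a$. On $S\cap U$, the coefficient $b_j^a$ vanishes when $w_a>w_j$. Therefore
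$$X^r(y)=X^r(y)\beta_r(y),\qquad\beta_r(y)\to\pi_p\ \text{ as }r\to0\text{ and }S\ni y\to p.\tag{4}$$

(a) Take $y=p_m$, $r=r_m$ and $u=z\in\mathbb R^n$. Put $\beta=\beta_r(y)$ and $T=d\phi_1(y)X^r(y)|_{\mathbb R^n}$; the map $T$ is invertible. By (3), (4) and variation of constants,
$$X^r(\Phi_mz)=T\beta\,\Gamma(1),\qquad d\Phi_m(z)=T\beta\int_0^1\Gamma(t)\,dt\,\Big|_{\mathbb R^n}.$$
The restrictions of $\pi_p\int_0^1e^{tC_z}dt$ and $\pi_pe^{C_z}$ to $\mathbb R^n$ are unipotent, with polynomial entries. This proves the convergence, polynomiality and the determinant identity. Finally, $Y_z^m(tz)=z$, so $\hat X_z(tz)=z$.

(b) We have $Y_j^{p,\lambda r}=\lambda^{w_j}\delta_\lambda^*Y_j^{p,r}$. Hence the $a$-th component of $\hat X_j$ is homogeneous of weighted degree $w_a-w_j<w_a$. The limit system is thus triangular, and its trajectories exist on $[0,1]$.

Stop the $Y^m$-trajectories when they leave a compact neighbourhood of the limit trajectory. They are equi-Lipschitz. Every uniform subsequential limit solves the limit equation up to the limiting stopping time. Uniqueness for that equation gives (b).

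(c) The flows converge by (b). In the chart, (3) reads
$$d\varphi_t^m(z)\,Y^m(z)=Y^m(\varphi_t^mz)\,\Gamma(t)^{-1}.$$
Restricting to $\mathbb R^n$ shows that $d\varphi_t^m$ converges locally uniformly, necessarily to $d\varphi_t$. This gives the first identity. Differentiating it at $t=0$ gives the second. ∎

Define
$$\Sigma_p=\{z\in\mathbb R^n:\hat X_u(z)=0\text{ for all }u\in\ker\pi_p\}.$$

**Lemma 2.**

(a) If $\Phi_m(z_m)\in S$ and $z_m\to z$, then $z\in\Sigma_p$.

(b) For $z\in\Sigma_p$ and $u\in\mathbb R^q$, we have $e^{\hat X_u}0=z$ if and only if $\pi_pu=z$.

(c) If $\Sigma_p=\mathbb R^n$, then $\mathbb R^n$ is a graded nilpotent group in exponential coordinates, with left-invariant fields $\hat X_v$, $v\in\mathbb R^n$. Its layers satisfy $[V_1,V_k]=V_{k+1}$ for all $k$ exactly when (G) holds at $p$.

*Proof.* (a) Apply (4) at $y=\Phi_m(z_m)$, pull back, and pass to the limit. This gives $\hat X(z)=\hat X(z)\pi_p$.

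(b) By Lemma 1(c), $e^{t\hat X_u}0\in\Sigma_p$ if and only if $e^{tC_u}$ preserves $\ker\pi_p$. Since $C_u$ is nilpotent, it is a polynomial in $e^{C_u}$. So if $e^{\hat X_u}0\in\Sigma_p$, the entire integral curve lies in $\Sigma_p$.

Along that curve, $\hat X_{u'}=\hat X_u$ whenever $\pi_pu'=\pi_pu$. Hence $e^{\hat X_{u'}}0=e^{\hat X_u}0$. Taking $u'=\pi_pu$ proves one implication. Starting from $u=z$ proves the other.

(c) Here $\hat X_u=\hat X_{\pi_pu}$ everywhere. These fields therefore form an $n$-dimensional graded nilpotent Lie algebra of complete vector fields. Its simply connected group acts on $\mathbb R^n$ on the right, and $e^{\hat X_v}0=v$ identifies the group with $\mathbb R^n$. The last claim follows because $[\hat X_i,\hat X_j](0)=\pi_pC_{e_i}e_j$ is the class of $[X_i,X_j](p)$ in weight $w_i+w_j$. ∎

## 3. Distances and volume

We use the Chow–Rashevskii theorem in the following form, which is part of its standard proof [ABB, §3.2].

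**(Ch)** For a bracket-generating family of complete smooth fields on $\mathbb R^n$, any two points are joined by a finite composition of flows. Moreover, given $z$ and $\eta>0$, there are fields $W_1,\dots,W_n$ in the family and $|t^0|<\eta$ such that
$$t\mapsto e^{-t_1^0W_1}\cdots e^{-t_n^0W_n}\,e^{t_nW_n}\cdots e^{t_1W_1}z$$
maps a neighbourhood of $t^0$ diffeomorphically onto a neighbourhood of $z$.

Call a symmetric function $d:M\times M\to[0,\infty]$ **admissible** if it dominates a metric inducing the topology and, on every patch,
$$r_m^{-1}d(\Phi_mz_m,\Phi_mz_m')\to\hat d_p(z,z')$$
whenever $p_m\to p$, $r_m\to0$, $z_m\to z$ and $z_m'\to z'$. We require $\hat d_p$ to be finite and to vanish exactly on the diagonal.

**Lemma 3.** The distances $\rho$, $d_2$ and, under (H), $d_{cc}$ are admissible. Each $\hat d_p$ is the distance of the same kind for the fields $\hat X_j$.

*Proof.* Let $\hat d$ be that distance. It is positive off the diagonal. Each of the three classes of controls is weak* closed, and size is weak* lower semicontinuous. Weak* compactness and Lemma 1(b) show that the lower limit is at least $\hat d(z,z')$.

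For the upper limit, we show that $\hat d$ is finite and construct the following family, for any $\eta>0$. It is a continuous family of allowed controls $u_\tau$, with $\tau$ in a closed $n$-ball, all of size less than $\hat d(z,z')+\eta$. Their $\hat X$-endpoints from $z$ parametrize a neighbourhood of $z'$ diffeomorphically.

* For $\rho$, finiteness holds because the fields span. Append the flows $e^{\hat X_\tau}$, with $\tau\in\mathbb R^n$ small, to a nearly optimal control.
* For $d_{cc}$, rescale (H) and use Lemma 1. This expresses each $\hat X_l$ with $w_l\ge2$ as a constant combination of brackets $[\hat X_i,\hat X_j]$ with $w_i=1$, $w_j=w_l-1$. So the fields of weight one are bracket generating. By (Ch), $\hat d$ is finite, and we append the flows in (Ch) to a nearly optimal control.
* For $d_2$, the $\hat X_u$ form a finite-dimensional nilpotent Lie algebra of complete fields spanning every tangent space. Its simply connected group acts transitively, and its exponential map is a diffeomorphism. Hence $u\mapsto e^{\hat X_u}z$ is a surjective submersion. Take a small transversal through a nearly optimal $u$.

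By Lemma 1(b), the $Y^m$-endpoints of $u_\tau$ from $z_m$ converge uniformly in $\tau$. By Brouwer's theorem, one of them equals $z_m'$ for all large $m$. This proves the upper bound. ∎

Parts 1 and 2 of Theorem A will be proved for all admissible distances. We record the consequences of admissibility on a patch $P$, writing $Q=Q|_P$.

**Comparison.** By a diagonal argument, $\hat d_p(z,z')$ is jointly continuous and the convergence is locally uniform. Also $\hat d_p(\delta_\lambda z,\delta_\lambda z')=\lambda\hat d_p(z,z')$. It follows that $1$-sets at $0$ are bounded uniformly in $p\in P$, so $0<\theta_p(L)<\infty$. Taking $r=\|z\|$ gives
$$C^{-1}\|z\|\le d(p,\Phi_{p,1}z)\le C\|z\|\qquad(p\in P,\ z\text{ small}).\tag{5}$$
Every point sufficiently $d$-close to $p$ has this form.

Thus, for $y\in P$ and small $r$, an $r$-set $E\subset P$ at $y$ lies in $B_\rho(y,Cr)$. Conversely, $P\cap B_\rho(y,r)$ is a $Cr$-set at $y$. In particular, on any graded system, a set of zero $s$-dimensional Hausdorff content for $\rho$ is null for every $\psi^s$.

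**Volume.** Let $\mu$ be the measure on $U$ for which the frame has unit volume. The density of $r_m^{-Q}\Phi_m^*\mu$ is $|\det(Y_1^m,\dots,Y_n^m)|^{-1}$, which tends to $1$ locally uniformly. Hence
$$C^{-1}r^Q\le\mu(B_\rho(p,r))\le Cr^Q\qquad(p\in P,\ r\text{ small}).\tag{6}$$
By the $5r$-covering lemma, $\mu$-null subsets of $P$ are $\mathcal H_\rho^Q$-null. That lemma also gives the weak maximal inequality for small balls centred in $P$, and hence the Lebesgue density theorem on $P$.

So, for compact $K\subset P$, almost every $x\in K$ is a *density point*:
$$|B\setminus\Phi_{x,r}^{-1}K|\to0\quad\text{as }r\to0,\text{ for every bounded }B.\tag{7}$$
At such points $\Sigma_x=\mathbb R^n$, by Lemma 2(a).

**Change of frame.** For a second adapted frame at $p$, the rescaled transition maps converge to $z'\mapsto e^{\hat X_{z'}}0$, by Lemma 1(b). Their inverses converge too, so the limit is an isometry of the two cones. By Lemma 2(b), it fixes each element of $\Sigma_p\subset\mathrm{gr}_p$. Hence $\theta_p(L)$ is independent of the frame whenever $L$ takes values in $\Sigma_p$. This will apply almost everywhere to both factors of $J$.

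## 4. Differentiability

### Step 1. Reduction to compact pieces

For $\Lambda\in\mathbb N$, let $D^\Lambda$ be the set of $x\in D$ such that
$$\tilde\rho(f(x),f(x'))\le\Lambda\rho(x,x')\quad\text{for all }x'\in D\text{ with }\rho(x,x')<1/\Lambda.\tag{8}$$
These sets are relatively closed and cover $D$. Up to a null set, $D$ is therefore a countable disjoint union of compact sets $K$ such that $K\subset D^\Lambda\cap P$, $\operatorname{diam}_\rho K<1/\Lambda$ and $f(K)\subset\tilde P$, for some $\Lambda$ and some patches $P,\tilde P$.

Fix such a $K$ and a frame field $X_a$ of weight one. The curve $t\mapsto f(e^{tX_a}x)$, restricted to times when $e^{tX_a}x\in K$, is locally Lipschitz in coordinates. By Fubini's theorem in a flow box, for almost every $x\in K$ the time $0$ is a density point of this set of times, and the curve has a derivative there. This derivative is measurable in $x$ [F, 3.1.4].

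Write $f(e^{tX_a}x)=\Phi_{f(x),1}(\zeta(t))$. By (5), $\|\zeta(t)\|\le C|t|$. Hence $\xi_a(x)=\zeta'(0)$ has weight one, and the derivative of the curve is $\tilde X_{\xi_a(x)}(f(x))$. By Lusin's theorem and a further decomposition, we may assume that all $\xi_a$ exist and are continuous on $K$.

Call $x\in K$ *good* if it is a density point of $K$ and satisfies (G). Almost every point of $K$ is good. Fix a good $x$, put $y=f(x)$, and let
$$F_r=\Phi_{y,r}^{-1}\circ f\circ\Phi_{x,r}.$$
Write $\hat X_u$ for the limit fields at $x$, and $Z_{\tilde u}$ for those at $y$.

### Step 2. Subsequential limits

Let $r_m\to0$ and $K_m=\Phi_{x,r_m}^{-1}K$. By (5) and (8), the maps $F_{r_m}$ are uniformly bounded on bounded sets. For each $z$ in a countable dense set, use (7) to choose $z_m\in K_m$ tending to $z$. Pass to a subsequence along which every $F_{r_m}(z_m)$ converges, and call the limit $F(z)$.

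By (8) and Lemma 3, $F$ extends to a $\Lambda$-Lipschitz map $(\mathbb R^n,\hat\rho_x)\to(\mathbb R^{\tilde n},\hat\rho_y)$. Comparing with the chosen sequences by (8) also gives
$$F_{r_m}(z_m)\to F(z)\quad\text{whenever }z_m\to z\text{ and }\Phi_{x,r_m}z_m\in D.\tag{9}$$
In particular $F(0)=0$. Since $f(K)\subset\tilde P$, Lemma 2(a) gives
$$F(\mathbb R^n)\subset\Sigma_y.\tag{10}$$

### Step 3. Horizontal flows

We claim that, for each frame field of weight one,
$$F(e^{t\hat X_a}z)=e^{tZ_{\xi_a(x)}}F(z)\qquad(z\in\mathbb R^n,\ t\in\mathbb R).\tag{11}$$
Fix $z$ and $T>0$, and let $\varphi_t^m$ be the flow of $Y_a^m$. By Lemma 1(c), its Jacobians are locally bounded below. So (7) gives
$$\int_B\int_{-T}^T\mathbf 1_{\mathbb R^n\setminus K_m}(\varphi_t^mz')\,dt\,dz'\to0$$
for every ball $B$. Hence there are $z_m\to z$ such that the compact sets $I_m=\{t\in[-T,T]:\varphi_t^mz_m\in K_m\}$ have measure tending to $2T$.

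Put $\gamma_m(t)=F_{r_m}(\varphi_t^mz_m)$ for $t\in I_m$. By (8), the points $\gamma_m(t)$ and $\gamma_m(t')$ are joined by a $\tilde Y^m$-trajectory whose control has size at most $2\Lambda|t-t'|$. By Lemma 1(b), these trajectories stay in a fixed compact set for large $m$. Thus the $\gamma_m$ are uniformly Lipschitz in the Euclidean sense. Extend them affinely across the gaps of $I_m$, and constantly at the ends.

By (9), $\gamma_m$ converges uniformly to $\gamma(t)=F(e^{t\hat X_a}z)$. For almost every $t\in I_m$,
$$\gamma_m'(t)=\tilde Y^m_{\xi_a(x_m(t))}(\gamma_m(t)),\qquad x_m(t)=\Phi_{x,r_m}(\varphi_t^mz_m).$$
Here $x_m(t)\to x$ uniformly. Off $I_m$, the derivatives are uniformly bounded on a set whose measure tends to zero. Integrating and passing to the limit gives $\gamma'=Z_{\xi_a(x)}(\gamma)$, which is (11).

### Step 4. Linearity

By Lemma 2(c), the fields $\hat X_a$ of weight one generate the source Lie algebra. By (Ch), the identities (11) and $F(0)=0$ determine $F$ uniquely. So (9) holds for every sequence $r_m\to0$. Composing $F$ with the local diffeomorphisms in (Ch) and using (11) shows that $F$ is smooth.

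Thus $\hat X_a$ and $Z_{\xi_a(x)}$ are $F$-related, and so are their iterated brackets. Consequently every $\hat X_v$, $v\in\mathbb R^n$, is $F$-related to some $Z_{\tilde u}$. If $v$ has weight $k$, we may take $\tilde u$ of weight $k$. Now
$$F(v)=F(e^{\hat X_v}0)=e^{Z_{\tilde u}}0 .$$
This point lies in $\Sigma_y$ by (10). Lemma 2(b) therefore yields
$$F(v)=\pi_y\tilde u=Z_{\tilde u}(0)=dF(0)v.$$
Hence $F$ is a graded linear map, which we denote by $L_x$.

To prove (1), rescale by $r=\|u\|+\|\tilde u\|$. Along a subsequence, $\delta_{1/r}u\to u_0$ and $\delta_{1/r}\tilde u\to\tilde u_0$, with $\pi_y\tilde u_0=L_x\pi_xu_0\in\Sigma_y$. In the chart $\Phi_{y,r}$, the two points in (1) converge to $L_x(e^{\hat X_{u_0}}0)$ and $e^{Z_{\tilde u_0}}0$. By Lemma 2(b), both equal $L_x\pi_xu_0$. Lemma 3 now gives (1).

Conversely, if $L$ satisfies (1), then taking $u=\delta_rz$ and $\tilde u=\delta_rLz$, and using (7) and (9), gives $L=L_x$. This proves part 1 of Theorem A.

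Finally, $L_x$ is continuous on the set of good points of $K$. Indeed, it maps the values at $0$ of iterated brackets of the $\hat X_a$, which span $\mathbb R^n$, to the corresponding values for the $Z_{\xi_a(x)}$. All these vectors depend continuously on $x$, by Lemma 1.

## 5. The area formula

Keep $K$, $P$, $\tilde P$ and $\mu$ as above, with $Q=Q|_P$.

**Lemma 4.** Let $K_0$ be the set of good points at which $L_x$ is not injective. Then $\tilde\psi^Q(f(K_0))=0$.

*Proof.* Fix $x\in K_0$ and $0\ne v\in\ker L_x$. Let $B$ be a compact set containing $\Phi_{x,r}^{-1}B_\rho(x,r)$ for all small $r$. For small $\varepsilon$, choose $z_1,\dots,z_\ell\in B$ whose images form a maximal $\varepsilon$-separated subset of $L_xB$ for $\hat\rho_{f(x)}$.

The map $L_x$ is $\Lambda$-Lipschitz and is constant on each segment $z_i+[0,1]v$. So the $\varepsilon/(3\Lambda)$-neighbourhoods of these segments are disjoint, and they lie in a fixed bounded set.

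Each segment is connected and has $\hat\rho_x$-diameter at least $c>0$. Its neighbourhood therefore contains at least $c'/\varepsilon$ disjoint balls of radius $\varepsilon/(3\Lambda)$. By Lemma 2(c), each such ball has volume $c''\varepsilon^Q$. Hence $\ell\le C_x\varepsilon^{1-Q}$.

By (9), for small $r$ the set $f(K\cap B_\rho(x,r))$ is covered by $\ell$ balls of $\tilde\rho$-radius $2\varepsilon r$. Since $\varepsilon$ is arbitrary, its $Q$-dimensional Hausdorff content is $o(r^Q)$.

Given $\eta>0$, choose for each $x\in K_0$ a small $r_x$ such that the content of $f(K\cap B_\rho(x,5r_x))$ is at most $\eta r_x^Q$. The $5r$-covering lemma and (6) bound the content of $f(K_0)$ by $C\eta$. ∎

**Lemma 5.** Let $A\subset P$ be compact and let $f:A\to\tilde P$ be bi-Lipschitz for $\rho,\tilde\rho$. Suppose that at every $x\in A$ the rescaled maps converge, as in (9), to an injective graded linear map $L_x$ depending continuously on $x$. Put $\vartheta(x)=\theta_{f(x)}(L_x)$, using Lebesgue measure in the frame coordinates. Then
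$$\tilde\psi^Q(f(B))=\int_B\vartheta^{-1}\,d\mu\qquad\text{for every Borel }B\subset A.$$

*Proof.* Lebesgue measure is upper semicontinuous under Hausdorff convergence of compact sets. By joint continuity of $\hat d$, limits of $1$-sets at $0$ are again $1$-sets at $0$. Hence $\vartheta$ is upper semicontinuous, and in particular Borel.

Let $\nu=f_*(\mu|_A)$, regarded as an outer measure. Let $x$ be a density point of $A$ and put $y=f(x)$. We first prove two facts.

(i) *If $E_m$ is an $r_m$-set at $y$ and $r_m\to0$, then $\limsup r_m^{-Q}\nu(E_m)\le\vartheta(x)$.*

The sets $A_m=\Phi_{x,r_m}^{-1}(A\cap f^{-1}E_m)$ contain $0$. They are uniformly bounded, because $f$ is bi-Lipschitz. Along a subsequence realizing the upper limit, their closures converge to a compact set $A_\infty$. In type $\mathcal S$ we also make the rescaled centres converge. By admissibility and (9), $L_xA_\infty$ is a $1$-set at $0$. The upper limit is thus at most $\limsup|\overline{A_m}|\le|A_\infty|\le\vartheta(x)$.

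(ii) *If $t<\vartheta(x)$, then for every small $r$ there is a compact $r$-set $E\subset f(A)$ at $y$ with $\nu(E)>tr^Q$.*

Choose a compact $A_\infty$ and $\lambda<1$ such that $L_xA_\infty$ is a $1$-set at $0$ and $\lambda^Q|A_\infty|>t$. Put $E=f(A\cap\Phi_{x,r}(\delta_\lambda A_\infty))$. By admissibility and (9), this is an $r$-set for small $r$. By (7), $r^{-Q}\nu(E)\to\lambda^Q|A_\infty|$.

Both sides of the desired identity are Borel measures in $B$ that vanish on $\mu$-null sets. By partitioning the range of $\vartheta$, it suffices to prove
$$\mu(B)/t'\le\tilde\psi^Q(f(B))\le\mu(B)/t$$
when $B$ consists of density points and $0<t<\vartheta<t'$ on $B$.

*Lower bound.* Let $G_j$ be the set of $y\in f(B)$ at which every $r$-set with $r<1/j$ has $\nu$-measure at most $t'r^Q$. By (i), $G_j$ increases to $f(B)$. Summing over any sufficiently fine cover gives
$$\nu(G_j)\le t'\tilde\psi_0^Q(G_j)\le t'\tilde\psi^Q(f(B)).$$
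Let $j\to\infty$, using the regularity of $\nu$.

*Upper bound.* We use the usual Vitali argument for Hausdorff measures. Fix $E'\subset f(B)$, an open set $O\supset f(B)$, and a small $\varepsilon>0$. Consider the sets from (ii) at points of $E'$ that lie in $O$ and have $r<\varepsilon$.

Choose disjoint ones $E_1,E_2,\dots$, with base points $y_i$ and radii $r_i$, so that $r_i$ exceeds half the supremum of the radii available at step $i$. Then $\sum r_i^Q\le\nu(O)/t$. If the process stops, the $E_i$ cover $E'$.

Otherwise $r_i\to0$. A point $y\in E'\setminus\bigcup_{i\le j}E_i$ has an $r$-set in the family disjoint from $E_1,\dots,E_j$. Since $r_i\to0$, this set meets a first $E_i$, and then $i>j$ and $r<2r_i$. Thus $\tilde\rho(y,y_i)\le Cr_i$.

So $E'$ is covered by $E_1,\dots,E_j$ together with $C'r_i$-sets at $y_i$ for $i>j$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $\tilde\psi_0^Q(E')\le\nu(O)/t$. Take the infimum over $O$ and the supremum over $E'$. ∎

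**Proof of Theorem A, part 2.** Applying Lemma 5 to the identity gives
$$d\psi^Q=\theta_x(\mathrm{id})^{-1}\,d\mu\quad\text{on }P.\tag{12}$$
Lebesgue-null subsets of $M_s$ are $\mathcal H_\rho^s$-null. By (8), their images are $\mathcal H_{\tilde\rho}^s$-null. Such sets contribute to neither side of (2). By Lemma 4, the sets $K_0$ do not contribute either.

At a good point where $L_x$ is injective, (5) and (9) give
$$\liminf_{K\ni x'\to x}\frac{\tilde\rho(f(x),f(x'))}{\rho(x,x')}>0.$$
So $x$ belongs to one of the closed sets
$$\{x\in K:\tilde\rho(f(x),f(x'))\ge\rho(x,x')/j\ \text{ for all }x'\in K\text{ with }\rho(x,x')<1/j\}.$$
The map $f$ is bi-Lipschitz on their subsets of diameter less than $1/j$. Up to a null set, the remaining part of $D\cap M_s$ is therefore a countable disjoint union of compact sets $A$ satisfying the hypotheses of Lemma 5.

On each of them, Lemma 5 and (12) give $\tilde\psi^s(f(B))=\int_BJ\,d\psi^s$. Since $f|_A$ is a homeomorphism onto its image, this is (2) for $g=\mathbf 1_B$, including measurability of the integrand on the right. Summation over the pieces and monotone convergence finish the proof. ∎

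**Proof of Theorem A, part 3.** For $z\in\Sigma_y$, Lemmas 2(b) and 3 give
$$(\hat d_2)_y(0,z)=\min\{\|\tilde u\|:\pi_y\tilde u=z\}=\max_k|z^{(k)}|^{1/k},$$
where the norms on the right are the quotient Euclidean norms. At a good point this applies to the image of $L=Df(x)$, by (10). The corresponding formula holds on all of $\mathrm{gr}_x$.

Let $L_k$ be the blocks of $L$, and let $\omega_k$ be the volume of the Euclidean unit ball in the $k$-th layer of $\mathrm{gr}_x$. For type $\mathcal C$ and injective $L$,
$$\theta_x(\mathrm{id})=\prod_k\omega_k,\qquad\theta_y(L)=\prod_k\frac{\omega_k}{\sqrt{\det(L_k^*L_k)}}.$$
Their ratio is $\sqrt{\det(L^*L)}$.

If $\tilde q=\tilde n$, then $\ker\pi_y=0$. The target cone is a group, and $\hat d_2(c,z)=\|c^{-1}z\|$. By the Baker–Campbell–Hausdorff formula, the $k$-th layer of $c^{-1}Lz$ is $L_kz^{(k)}$ plus a function of $c$ and the lower layers of $z$.

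Among parallel sections of a Euclidean ball, the central one is largest. Integrating from the top layer down therefore shows that the volume of $\{z:\|c^{-1}Lz\|\le1\}$ is largest at $c=0$ (compare [M4]). So $\theta$ is the same for types $\mathcal S$ and $\mathcal C$. The same holds in the source when $q=n$.

By Lemma 5, the two measures agree on measurable subsets of $M$ and of $f(D)$. Since $\mathcal S^s\le\mathcal C_0^s\le\mathcal C^s$, the claim for $\mathcal C_0^s$ follows. ∎

## 6. Proof of Theorem B

We use a lacunary sum, as in classical constructions of non-differentiable functions; compare [Ba]. Choose a compact set $K$ of positive measure, inside a patch, on which (G) fails. The constants $c,C$ below depend only on the patch.

**One bump.** Let $p$ be a density point of $K$. By Lemma 2(c), there is a least $k\ge2$ with $V_k\ne[V_1,V_{k-1}]$. The lower layers are generated by $V_1$, so the weight-$k$ part of the derived algebra is $[V_1,V_{k-1}]$.

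Hence there is a nonzero linear form $\ell$ vanishing on the derived algebra and on every $V_j$ with $j\ne k$. Normalize it so that $\max_b|\ell(e_b)|=\ell(e_a)=1$ for some frame index $a$, necessarily of weight $k$. The form $\ell$ is a group homomorphism. So $\hat X_j\ell=\ell(\pi_pe_j)$, which vanishes unless $w_j=k$.

Fix a smooth cutoff $0\le\chi\le1$, supported in $\{\|z\|\le3\}$ and equal to $1$ on $\{\|z\|\le2\}$. For small $\varepsilon$, put $\sigma=\varepsilon r$ and
$$b=\sigma\,\big(\chi\sin(\ell/\varepsilon^k)\big)\circ\Phi_{p,r}^{-1},$$
extended by zero. By Lemma 1(a), if $r$ is small enough depending on $p$ and $\varepsilon$, this $C^1$ function satisfies
$$|b|\le\sigma,\qquad|X_jb|\le C\varepsilon\ \ (w_j=1),\qquad|X_jb|\le C\sigma^{1-w_j}\ \ (w_j\ge2).\tag{13}$$
Integrating along trajectories when $t\le\sigma$, and using $|b|\le\sigma$ otherwise, gives
$$|b(x)-b(x')|\le Ct\big(\varepsilon+\min(t/\sigma,\sigma/t)\big)\quad\text{if }\rho(x,x')<t.\tag{14}$$

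Call $\Phi_{p,r}\{\|z\|\le1\}$ the *core* of the bump. For $x$ in the core and $0\le\tau\le4\pi$, the point $e^{\tau\sigma^kX_a}x$ is obtained in the chart by following $Y_a^{p,r}$ for time $\tau\varepsilon^k$. For small $\varepsilon$ and $r$, this curve stays where $\chi=1$ and $Y_a^{p,r}\ell\ge1/2$. The phase $\ell/\varepsilon^k$ thus increases by at least $2\pi$. Hence
$$|b(e^{\tau\sigma^kX_a}x)-b(x)|\ge\sigma\quad\text{for some }\tau\in[0,4\pi].\tag{15}$$

**The sum.** For each large $m$, take $\varepsilon=2^{-m}$. By (6), (7) and the $5r$-covering lemma, there are finitely many bumps with disjoint supports whose cores cover a set $W_m\subset K$ with $\mu(W_m)\ge c\mu(K)$. Their radii may be taken as small as we like. Choose them inductively so that their scales $\sigma$ lie in an interval $[\alpha_m,\beta_m]$ with $\beta_m\le2^{-m}\alpha_{m-1}$.

Let $h_m$ be the sum of these bumps, and put $h=\sum_mh_m$. At most two bumps of each generation contribute to $h(x)-h(x')$. So (14) gives, for $\rho(x,x')<t$,
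$$|h(x)-h(x')|\le Ct\sum_m\big(2^{-m}+\min(1,t/\alpha_m,\beta_m/t)\big)\le Ct.$$
Thus $h$ is Lipschitz.

The set $\limsup W_m$ has positive measure. Let $x$ belong to it. For each $m$ with $x\in W_m$, choose $x'=e^{\tau\sigma^kX_a}x$ as in (15). By (13), the other generations contribute to $|h(x')-h(x)|$ at most
$$C\sum_{j<m}\sigma^k\alpha_j^{1-k}+2\sum_{j>m}\beta_j\le C2^{-m}\sigma.$$
Hence $|h(x')-h(x)|\ge\sigma/2$ for infinitely many $m$.

On the other hand, $u=\tau\sigma^ke_a$ has weight $k\ge2$ and $\|u\|\le C\sigma$. The target $\mathbb R$ has weight one, so every graded linear map sends $\pi_xu$ to $0$. Differentiability, with $\tilde u=0$ in (1), would force $|h(x')-h(x)|=o(\sigma)$. So $h$ is not differentiable at $x$. ∎

## 7. Proof of Theorem C

The assertions are local. Let $E_b$ be a smooth frame of $TN$ adapted to $H_k\cap TN$, with weights $v_b$. Since $N$ lies in one stratum, we can write on $N$
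$$E_b=\sum_{a\le n,\ w_a\le v_b}h_b^aX_a$$
with smooth coefficients. Extend the coefficients smoothly off $N$. The Leibniz rule shows that $[E_b,E_{b'}]\in H_{v_b+v_{b'}}\cap TN$ along $N$. So the $E_b$ form a graded system, with charts $\Phi_{p,r}^N$.

Let $p_m\to p$ in $N$, $r_m\to0$ and $z_m\to z$. In the ambient chart $\Phi_m$, the curve $t\mapsto\Phi^N_{p_m,r_m}(tz_m)$ is a $Y^m$-trajectory. Its control converges uniformly to the constant
$$\iota_pz=\sum_{a,b:\ w_a=v_b}z_b\,h_b^a(p)\,e_a.$$
Here $\iota_p$ is the natural injection of the graded space of $N$ into that of $M$. By Lemma 1,
$$\Phi_m^{-1}\Phi^N_{p_m,r_m}(z_m)\to\iota_pz.$$
Lemma 3 now shows that the ambient distance $d_{cc}$ is admissible on $N$, with limit $(\hat d_{cc})_p(\iota_pz,\iota_pz')$. Parts 1 and 2 of Theorem A were proved for all admissible distances, so the first assertion follows.

For the second, take the function given by Theorem B on a frame domain in $N$. Restrict it to a compact neighbourhood of $K$. There it is $d_{cc}$-Lipschitz by (5), and McShane's theorem extends it to $M$. ∎

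## 8. Examples

Let $\mathbb H$ be the Heisenberg group, with frame $X,Y,Z=[X,Y]$ of weights $1,1,2$.

**An image inside the singular set.** Fix $\lambda\ne0$. On $\mathbb H\times\mathbb R_t$, take $X,Y,\partial_t,\lambda tZ$ with weight one, and $Z,\lambda Z$ with weight two. This space is Riemannian away from $t=0$. The map $f(p)=(p,0)$ takes all its values in the singular set.

There the quotient norm of $Z$ is
$$\min\{\sqrt{a^2+b^2}:a+\lambda b=1\}=(1+\lambda^2)^{-1/2}.$$
Part 3 of Theorem A gives $J=(1+\lambda^2)^{-1/2}$. The Jacobian thus depends on brackets of a field that vanishes on the whole image.

**A singular set of positive measure.** Let $F\subset\mathbb H$ be closed, nowhere dense and of positive measure. Let $\phi$ be a smooth function with zero set $F$. For the sub-Riemannian structure generated by $X,Y,\phi Z$, we have $M_4=F$ and $M_3=\mathbb H\setminus F$. The top-dimensional measure $\mathcal H^4$ is carried entirely by singular points, and Theorem A gives the area formula for it.

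**A limitation.** In the Grushin plane, generated by $\partial_x$ and $x\partial_y$, the axis $N=\{x=0\}$ is equisingular. Its only weight is $2$, so $Q_N=2$ and (G) fails on $N$. On this axis $d_{cc}=c|y-y'|^{1/2}$.

A $\tfrac12$-Hölder Peano curve on a segment of $N$ therefore extends to a Lipschitz map from the Grushin plane to $\mathbb R^2$. It sends that segment onto a square, although every graded linear map from the graded space of $N$ to $\mathbb R^2$ is zero. So the area formula itself can fail without (G) in Theorem C. The same map shows that the restriction to $M_s$ on the right of (2) cannot be omitted, even when $M_s$ has full Lebesgue measure.
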